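\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\D}{\mathsf D}
\newcommand{\PP}{\mathrm P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{cor}[thm]{COROLLARY}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{REMARKS}
\numberwithin{equation}{section}

\begin{document}

\title[Entanglement spectrum and R\'enyi entropies in a magnetic field]{Entanglement spectrum and R\'enyi entropies of all orders for the ideal Fermi gas in a constant magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state of non-interacting spinless fermions in the plane, subject to a perpendicular constant magnetic field of strength $B>0$. For each fixed R\'enyi index $\alpha$, Leschke, Sobolev and Spitzer showed that the local entropy of a smooth scaled region $L\Lambda$ is an explicit multiple of $L\sqrt B|\partial\Lambda|$, up to a remainder $o(L)$. We prove a formula with the same remainder which is uniform over the whole range $0<\alpha\le\infty$ and holds for every bounded Lipschitz region. It has one additional term, determined by the Hele-Shaw flow which starts from the curve $\partial\Lambda$. This term is of lower order precisely in the range $\alpha\gg L^{-2}$. For smooth curves it can be absorbed into the remainder precisely in the range $\alpha\gg L^{-4/3}$. At $\alpha\sim L^{-2}$ the area law turns into a volume law, which we obtain with an error $\mathcal O(\ln L)$. All this rests on a description of the entire single-particle entanglement spectrum. Every entanglement energy is given by a Bohr--Sommerfeld rule for the Hele-Shaw flow, with an error that is logarithmic in the energy and independent of $L$. The order of this error is optimal.
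\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A pure state of many particles looks mixed to an observer confined to a bounded region, and the local R\'enyi entropies $S_\alpha$ measure how mixed it looks. For fermions without interaction these entropies are determined by the eigenvalues $\lambda_j$ of the localized Fermi projection or, equivalently, by the entanglement energies $\varepsilon_j=\ln(1/\lambda_j-1)$. The index $\alpha$ acts on these energies as an inverse temperature, so that a small $\alpha$ probes the window $|\varepsilon_j|\lesssim1/\alpha$. An asymptotic formula at fixed $\alpha$ therefore sees only the centre of the spectrum. For quantum Hall states the entanglement spectrum has been of interest in its own right since the work of Li and Haldane \cite{LH}.

Consider the planar ideal Fermi gas in a constant magnetic field and a scaled region $L\Lambda$. If only the lowest Landau level is filled, the entropy grows in proportion to the length of the boundary curve. This ``area law'' was found by Rodr\'iguez and Sierra \cite{RS} and proved by Charles and Estienne \cite{CE}. Our starting point is the theorem of Leschke, Sobolev and Spitzer \cite[Theorem 8]{LSS}. It gives the area law with its precise coefficient and a remainder $o(L)$ for any number of filled levels, any fixed $\alpha>0$ and any bounded $\mathsf C^3$-region. Later work treats decaying perturbations \cite{Pf}, vanishing fields \cite{PS1} and the half-plane \cite{PS2}.

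Results on the eigenvalues themselves belong to separate regimes. For discs and the lowest level they were computed by Daubechies \cite{Dau}. For a fixed energy and $L\to\infty$, the counting function has a two-term expansion, see Oldfield \cite{Old} and \cite{CE}. For a fixed region and $j\to\infty$, the decay of $\lambda_j$ was determined by Raikov and Warzel \cite{RW}, and Filonov and Pushnitski \cite{FP} found $\varepsilon_j$ up to $o(j)$. Energies of the order $L^2$ have been studied for holomorphic sections on compact manifolds, which correspond to the lowest level. There the leading order of determinants and the weak limit of the rescaled spectrum are given by potential theory, see Berman and Boucksom \cite{BB} and Finski \cite{Fin}. In spirit this is the work closest to ours. Between these regimes there are bounds with unspecified constants, due to Marceca and Romero \cite{MR} and to Kulikov \cite{Kul}. Theorem \ref{thm:spec} below covers all these energy ranges with one formula and locates every single $\varepsilon_j$ up to a logarithmic error.

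We proceed in two steps. The first is the proof of Theorem \ref{thm:spec}. Ladder operators reduce it to the lowest level, much as in \cite{FP}. There we replace the region and its complement by the two plates of a condenser, separated by the layer which a Hele-Shaw flow has swept out. The associated reproducing kernel is determined up to polynomial factors by the maximum principle and H\"ormander's $\bar\partial$-estimate, a method familiar from Demailly \cite{Dem}. Ward's equation, in the form used by Ameur, Kang and Makarov \cite{AKM}, converts these bounds into an eigenvalue count. The main observation is that every error in this count is at most a logarithm times the capacity of the condenser. This capacity is also the rate at which the count changes with the energy, so the errors amount to a logarithmic shift of the energy. That Hele-Shaw flows govern droplets in the lowest Landau level is well known \cite{ABWZ,HM}. In the second step we integrate the counting function against the entropy function and combine the outcome with \cite{LSS}.

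The main result, Theorem \ref{thm:main}, gives $S_\alpha(L\Lambda)$ up to $o(L)$ uniformly in $\alpha\in(0,\infty]$, although $S_\alpha(L\Lambda)/L$ is unbounded in this range. In Section \ref{sec:range} we deduce the exact ranges of $\alpha$ in which the uncorrected area law is valid, and the exact condition on the endpoint behaviour of a test function.

\section{The setting and a basic result for the entanglement spectrum}

We write $\D(x,r)$ for the open disc with centre $x$ and radius $r$. For $Y\subseteq\R^2$ we let $|Y|$ be its area, $Y^r$ its closed $r$-neighbourhood, and $\|\psi\|_Y^2:=\int_Y|\psi|^2$. The letters $C,c$ stand for positive constants which may change from line to line.

The Landau Hamiltonian on $\mathrm L^2(\R^2)$ is
\[
\mathrm H=(-\mathrm i\nabla-a)^2=B\sum_{\ell=0}^\infty(2\ell+1)\PP_\ell\,,\qquad a(x)=(x_2,-x_1)B/2\,,
\]
where $\PP_\ell$ projects on the $\ell$th Landau level. For a finite non-empty set $J\subset\N_0$ with $N$ elements we put $\PP_J:=\sum_{\ell\in J}\PP_\ell$ and $\PP_J(\Omega):=1_\Omega\PP_J1_\Omega$. The ground state with chemical potential $\mu\ge B$ corresponds to $J=\{0,\dots,\nu\}$ with $\nu=\lfloor(\mu/B-1)/2\rfloor$. By a dilation, the spectrum of $\PP_J(L\Lambda)$ depends on $L$ and $B$ only through $L\sqrt B$. \emph{We take $B=1$ wherever $B$ is not displayed.}

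Let $\Omega$ be bounded, open and non-empty. The non-zero eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of the trace-class operator $\PP_J(\Omega)$ are those of the form $\|\psi\|_\Omega^2$ on $\ran\PP_J$. This space consists of real-analytic functions, so there are infinitely many $\lambda_j$ and all lie in $(0,1)$. We define the \emph{entanglement energies} and their counting function by
\[
\varepsilon_j:=\ln\frac{1-\lambda_j}{\lambda_j}\,,\qquad n(E):=\#\{j:\varepsilon_j<E\}\,,\quad E\in\R\,.
\]
Thus $\lambda_j=\varrho(\varepsilon_j)$ with the Fermi function $\varrho(y):=1/(1+\e^y)$.

A non-empty open set $U$ with compact boundary is called \emph{$\theta$-thick} if $U\cap\D(x,r)$ contains a disc of radius $\theta r$ for all $x\in\overline U$ and $0<r\le1$. It is \emph{thick} if this holds for some $\theta>0$. Then either $U$ or its complement is bounded, and $\partial U$ has area zero by Lebesgue's density theorem. A bounded set $\Omega$ is \emph{$\theta$-regular} if both $\Omega$ and $\Omega^*:=\R^2\setminus\overline\Omega$ are $\theta$-thick. Bounded Lipschitz regions and the Koch snowflake are examples. If $\Lambda$ is $\theta$-regular, then so is $L\Lambda$ for every $L\ge1$.

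Next we introduce the flow. Put $\phi(x):=|x|^2/2$. For an open set $U$ and $t>0$ let
\begin{equation}\label{obst}
w_t^U:=\inf\{w:\ w\ge t\,1_U\ \text{ and }\ \phi-w\text{ is subharmonic on }\R^2\}\,.
\end{equation}
For a regular set $\Omega$ we define
\[
\Omega_t:=\{w_t^\Omega>0\}\,,\qquad\Omega_0:=\Omega\,,\qquad\Omega_{-t}:=\{w_t^{\Omega^*}=0\}\,,\qquad t>0\,.
\]
This is the weak form of the Hele-Shaw flow driven outwards, or inwards, by a constant pressure on $\partial\Omega$, compare \cite{EJ}. It scales according to $(L\Omega)_t=L\,\Omega_{t/L^2}$. If $\Omega=\D(0,r)$ and $t>-r^2/2$, then $\Omega_t$ is a disc whose radius $R$ satisfies
\begin{equation}\label{disc}
2|t|=R^2\ln(R^2/r^2)-R^2+r^2\,.
\end{equation}
Indeed, between the two circles the function \eqref{obst} equals $(|x|^2-R^2)/2-R^2\ln(|x|/R)$. The following facts are proved in Appendix \ref{app:obst}.

\begin{lemma}\label{lem:obst}
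Let $U$ be thick, $w_t:=w_t^U$ and $G_t:=\{w_t>0\}\setminus\overline U$.
\begin{enumerate}
\item[(a)] The function $w_t$ is continuous, belongs to the family in \eqref{obst}, satisfies $0\le w_t\le t$, and is non-decreasing in $t$ and in $U$. If $w_t\ge t-\eta$ on $U^r$, then $|w_t(x)-w_t(y)|\le\eta$ whenever $|x-y|\le r$.
\item[(b)] We have $G_t\subseteq U^{\sqrt{2t}}$ and $\Delta w_t=2\cdot1_{G_t}-\omega_t$, where $\omega_t$ is a measure on $\partial U$ of total mass $2|G_t|$.
\item[(c)] The function $t\mapsto|G_t|$ is concave and tends to $0$ as $t\downarrow0$. For $0<s<t$,
\[
\int|\nabla(w_t-w_s)|^2\le2(t-s)\big(|G_t|-|G_s|\big)\,.
\]
\item[(d)] Let $X$ be $\theta$-thick and $\delta\ge0$, and suppose that $U$ contains every $x\in X$ with $\D(x,3\delta)\subseteq X$. Then $w_t\ge t-C(1+t)r^\gamma$ on $X^r$ for all positive $r\ge\delta$. Here $C$ and $\gamma>0$ depend only on $\theta$.
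\end{enumerate}
\end{lemma}

Comparison with discs shows that $|\Omega_t|\to\infty$ as $t\to\infty$ and that $\Omega_t$ is empty for very negative $t$. By (c), the function $t\mapsto|\Omega_t|$ is therefore continuous, and strictly increasing where it is positive. So for each $j\in\N$ there is a unique $\mathsf E_j\in\R$ obeying the Bohr--Sommerfeld rule
\[
\frac N{2\pi}\,|\Omega_{\mathsf E_j}|=j\,.
\]

\begin{thm}[\textbf{The entanglement spectrum}]\label{thm:spec}
Let $\Omega$ be $\theta$-regular. There is a constant $C$, depending only on $\theta$ and $J$, such that with $\tau(E):=C\ln(2+|E|)$ we have
\begin{equation}\label{count}
\frac N{2\pi}\,|\Omega_{E-\tau(E)}|\le n(E)\le\frac N{2\pi}\,|\Omega_{E+\tau(E)}|\qquad\text{for all }E\in\R\,,
\end{equation}
and
\begin{equation}\label{indiv}
|\varepsilon_j-\mathsf E_j|\le C\ln(2+|\mathsf E_j|)\qquad\text{for all }j\in\N\,.
\end{equation}
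\end{thm}

The logarithm cannot be improved. For $J=\{0\}$ and $\Omega=\D(0,\sqrt{2x})$ one has $\lambda_j=\int_0^xy^{j-1}\e^{-y}\dd y/(j-1)!$, while \eqref{disc} gives $\mathsf E_j=j\ln(j/x)-j+x$. Stirling's formula yields $\varepsilon_j-\mathsf E_j\sim\frac12\ln\mathsf E_j$ as $j\to\infty$.

We treat positive and negative energies together by working with a $\theta$-thick set $X$, which will be $\Omega$ or $\Omega^*$. If $X$ is bounded, let $\iota(q)$ be the largest dimension of a subspace on which the quadratic form $q$ is positive definite. If $X$ is unbounded, let $-\iota(q)$ be the largest dimension of a subspace on which $q$ is negative definite. In both cases $q\le q'$ implies $\iota(q)\le\iota(q')$. We put
\[
q^J_{Y,s}(\psi):=\e^s\|\psi\|_Y^2-\|\psi\|^2\,,\qquad\psi\in\ran\PP_J\,,
\]
and write $q^0_{Y,s}$ if $J=\{0\}$. For a thick set $U$ let
\[
m^U(t):=\frac1{2\pi}\begin{cases}\phantom-|\{w_t^U>0\}|&\text{if $U$ is bounded,}\\-|\{w_t^U=0\}|&\text{otherwise.}\end{cases}
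\]
This equals $|G_t|/2\pi$ up to a term independent of $t$. Given a large $E$, we define
\begin{equation}\label{core}
\delta:=\E^{-2/\gamma}\,,\qquad U:=\bigcup\{\D(x,\delta):\D(x,3\delta)\subseteq X\}\,,
\end{equation}
with $\gamma$ from Lemma \ref{lem:obst}(d). The set $U$ is thick, it is bounded exactly when $X$ is, and $U^{2\delta}\subseteq\overline X$. The heart of the matter is the next statement, whose proof occupies Section \ref{sec:LLL}.

\begin{prop}[\textbf{For the lowest Landau level}]\label{prop:LLL}
There are constants $C_0$ and $E_0$, depending only on $\theta$, such that for $E\ge E_0$ and $\tau:=C_0\ln E$,
\[
\iota\big(q^0_{X^\delta,E-\tau}\big)\le m^X(E)\,,\qquad\iota\big(q^0_{U^\delta,E+\tau}\big)\ge m^X(E-\tau)\,.
\]
\end{prop}

We identify $x\in\R^2$ with $z=x_1-\mathrm ix_2\in\mathbb C$. Then $\ran\PP_0$ consists of the functions $f\e^{-\phi/2}$ with $f$ in the Fock space $\mathcal F$ of entire functions with $\int|f|^2\e^{-\phi}<\infty$. The annihilation operator $\mathsf a=\sqrt2\,\e^{-\phi/2}\bar\partial\,\e^{\phi/2}$ satisfies $\mathrm H=2\mathsf a^*\mathsf a+1$. The map
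\begin{equation}\label{ladder}
(\psi_\ell)_{\ell\in J}\mapsto\psi:=\sum_{\ell\in J}(\ell!)^{-1/2}(\mathsf a^*)^\ell\psi_\ell
\end{equation}
is unitary from $(\ran\PP_0)^N$ onto $\ran\PP_J$. It is almost local in the following sense.

\begin{lemma}\label{lem:ladder}
There is a constant $C$, depending only on $J$, such that for every Borel set $Y$ and $0<\delta\le1/2$,
\[
\|\psi\|_Y^2\le\delta^{-C}\sum_{\ell\in J}\|\psi_\ell\|_{Y^\delta}^2\,,\qquad\sum_{\ell\in J}\|\psi_\ell\|_Y^2\le\delta^{-C}\|\psi\|_{Y^\delta}^2\,.
\]
\end{lemma}

\begin{proof}
The inverse of \eqref{ladder} is also given by differential operators, namely
\[
\psi_\ell=(\ell!)^{-1/2}\,\mathsf a^\ell\prod_{k\in J\setminus\{\ell\}}\frac{\mathsf a^*\mathsf a-k}{\ell-k}\,\psi\,.
\]
The functions $\e^{\phi/2}\psi$ and $\e^{\phi/2}\psi_\ell$ solve the elliptic equation $\bar\partial^{\,1+\max J}u=0$, which is invariant under dilations. By interior estimates and scaling, the derivatives of order $k$ of a solution at $0$ are bounded by $C_k\delta^{-1-k}\|u\|_{\D(0,\delta)}$. For $x=0$ this gives
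\[
|\psi(x)|^2\le\delta^{-C}\sum_\ell\|\psi_\ell\|^2_{\D(x,\delta)}\,,\qquad\sum_\ell|\psi_\ell(x)|^2\le\delta^{-C}\|\psi\|^2_{\D(x,\delta)}\,.
\]
Magnetic translations commute with $\mathsf a$ and $\mathsf a^*$, so the same holds for every $x$. Now integrate over $x\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Take $\delta$ and $U$ from \eqref{core}. Under the identification \eqref{ladder}, Lemma \ref{lem:ladder} and $U^{2\delta}\subseteq\overline X$ give, for all $s$,
\[
\bigoplus_{\ell\in J}q^0_{U^\delta,\,s-C\ln E}\le q^J_{X,s}\le\bigoplus_{\ell\in J}q^0_{X^\delta,\,s+C\ln E}\,.
\]
With Proposition \ref{prop:LLL} and a larger $C$ we obtain, for all large $E$,
\[
\iota\big(q^J_{X,E-C\ln E}\big)\le Nm^X(E)\,,\qquad\iota\big(q^J_{X,E+C\ln E}\big)\ge Nm^X(E-C\ln E)\,.
\]
For $s\ge1$ let $s':=\ln(\e^s-1)\in[s-1,s]$. If $X=\Omega$, then $\iota(q^J_{X,s})=n(s')$ and $m^X(t)=|\Omega_t|/2\pi$. If $X=\Omega^*$, then $\iota(q^J_{X,s})=-n(-s')$ and $m^X(t)=-|\Omega_{-t}|/2\pi$. This proves \eqref{count} for large $|E|$. For the remaining $E$ it follows by monotonicity after enlarging $C$.

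By \eqref{count}, $E-\tau(E)\ge\mathsf E_j$ implies $\varepsilon_j<E$, and $E+\tau(E)<\mathsf E_j$ implies $\varepsilon_j\ge E$. The choices $E=\mathsf E_j\pm C'\ln(2+|\mathsf E_j|)$ with a large $C'$ give \eqref{indiv}.
\end{proof}

\section{Underlying results for the lowest Landau level}\label{sec:LLL}

In this section constants depend only on $\theta$, and $E$ is large in terms of $\theta$. With $\delta$ and $U$ from \eqref{core} we put
\[
w:=w_E^U\,,\qquad G:=\{w>0\}\setminus\overline U\,,\qquad Z:=\{w=0\}\,,\qquad F:=Z^{2\delta}\,,
\]
and we let $A$ be either $U^\delta$ or $X^\delta$. The open set $G$ is bounded. Lemma \ref{lem:obst}(d) gives $w_t^U\ge t-1$ on $X^\delta$ for all $t\le E$. Together with Lemma \ref{lem:obst}(a) this shows that
\begin{equation}\label{mod}
E-1\le w\le E\ \text{ on }A\,,\qquad|w(x)-w(y)|\le1\ \text{ if }|x-y|\le\delta\,.
\end{equation}
It also shows that $w_{t-1}^X\le w_t^U\le w_t^X$, whence
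\begin{equation}\label{mm}
m^X(t-1)\le m^U(t)\le m^X(t)\,,\qquad1<t\le E\,.
\end{equation}
We begin with a maximum principle in $\mathrm L^2$ whose constant does not depend on the size of $X$.

\begin{lemma}\label{lem:samp}
For every $\psi\in\ran\PP_0$,
\[
\int|\psi|^2\e^w+\sup|\psi|^2\e^w\le E^C\big(\e^E\|\psi\|_A^2+\|\psi\|_F^2\big)\,.
\]
\end{lemma}

\begin{proof}
Let $g:=|\psi|^2\e^w$. For each $x$ the function $y\mapsto|\psi(y)|^2\e^{|y-x|^2/2}$ is subharmonic. By \eqref{mod}, therefore,
\begin{equation}\label{mean}
g(x)\le C_1\delta^{-2}\int_{\D(x,\delta)}g\,,\qquad x\in\R^2\,.
\end{equation}
Fix $\eta\in\mathsf C_0^\infty(\R^2)$ with $\eta\ge1_{\D(0,1)}$ and put $g_1:=C_1\delta^{-2}\eta(\cdot/\delta)*(g1_{A\cup F})$. If $x\notin G$, then $\D(x,\delta)\subseteq A\cup F$ and so $g(x)\le g_1(x)$. Hence $h:=(g-g_1-b)_+$ has compact support in $G$ for every $b>0$. In $G$ the function $\phi-w$ is harmonic, so $g$ is smooth and subharmonic there. Kato's inequality gives $\Delta h\ge-|\Delta g_1|$, and consequently
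\[
2\int h=\int h\,\Delta(w-E)=\int(w-E)\,\Delta h\le E\int|\Delta g_1|\,.
\]
Letting $b\downarrow0$ we get $\int g\le\int g_1+E\int|\Delta g_1|\le CE\delta^{-2}\int_{A\cup F}g$. It remains to use $w\le2$ on $F$ and, for the supremum, \eqref{mean}.
\end{proof}

For the next two lemmas we assume $Z\ne\emptyset$. The sets $A$ and $Z^\delta$ are unions of closed discs of radius $\delta$, and by \eqref{mod} their distance is at least $(E-3)\delta$. We regard them as the plates of a condenser. Its potential $p$ is the continuous function which equals $1$ on $A$ and $0$ on $Z^\delta$ and is harmonic on the remaining set $O\subseteq G$. It minimizes the Dirichlet integral among the functions with these values on the plates. We write
\[
\mathsf c:=\int|\nabla p|^2\,,\qquad\Sigma:=\{1/3\le p\le2/3\}\,,\qquad d(x):=\operatorname{dist}(x,A\cup Z^\delta)\,.
\]
If $\D(y,\delta)$ lies in one of the plates, the maximum principle shows that $p(x)$ differs from its value on that plate by at most $\ln_+(|x-y|/\delta)/\ln(E-3)$. Together with Lemma \ref{lem:obst}(b) this gives
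\begin{equation}\label{barrier}
p\le\frac1{\ln E}\ \text{ on }F\,,\qquad2\delta\le d\le\sqrt{2E}\ \text{ on }\Sigma\,.
\end{equation}

For $0\le\sigma\le1+\ln^2E$ consider the measure
\[
\dd\mathsf m_\sigma:=\big(\e^{E-\sigma}1_A+1_F\big)\e^{-\phi}\,\dd x\,.
\]
By Lemma \ref{lem:samp}, the norm of $\mathrm L^2(\mathsf m_\sigma)$ is an equivalent norm on $\mathcal F$. Let $\mathsf K_\sigma(z,\zeta)$ be the reproducing kernel of $\mathcal F$ with this norm, and
\[
\mathsf k_\sigma(z):=\mathsf K_\sigma(z,z)=\sup_{0\ne f\in\mathcal F}\frac{|f(z)|^2}{\int|f|^2\,\dd\mathsf m_\sigma}\,.
\]

\begin{lemma}\label{lem:kernel}
On $\Sigma$ we have $|\ln\mathsf k_\sigma-\phi+w-\sigma p|\le C\ln E$.
\end{lemma}

\begin{proof}
The function $\ln\mathsf k_\sigma-\phi+w-\sigma p$ is continuous, and subharmonic in $O$. On $A$ it is at most $C\ln E$ by $\mathsf k_\sigma\le\e^\sigma\mathsf k_0$ and Lemma \ref{lem:samp}. On $Z^\delta$ the same bound follows from \eqref{mean}, because $\D(x,\delta)\subseteq F$ there. The maximum principle gives the upper bound.

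For the lower bound put $v:=\min\{w-\sigma p,\,E-1-\sigma\}$. Outside $A$ the function $p$ is subharmonic, and hence so is $\phi-v$. On $A$, by \eqref{mod}, $\phi-v$ coincides with its subharmonic minorant $\phi-(E-1-\sigma)$. Thus $\phi-v$ is subharmonic everywhere. Moreover $|v|\le E$, and \eqref{barrier} gives $\dd\mathsf m_\sigma\le E^C\e^{v-\phi}\dd x$.

Fix $z_0\in\Sigma$ and let $v_0:=(w-\sigma p)(z_0)$. By \eqref{barrier} we have $|\nabla p|\le C/\delta$ on $\D(z_0,\delta)$, so $v\le v_0+2$ on $\D(z_0,\delta/E)$. The weight
\[
\varphi:=\phi-(1-1/E)\,v+\ln\frac{|z-z_0|^2}{|z-z_0|^2+4E}
\]
satisfies $\Delta\varphi\ge2/E-1/E=1/E$. We use H\"ormander's theorem \cite{Hor} in the following form: if $\varphi$ is subharmonic on $\mathbb C$ with $\Delta\varphi\ge c>0$ and $g\in\mathrm L^2(\e^{-\varphi})$, then $\bar\partial u=g$ has a solution with $\int|u|^2\e^{-\varphi}\le(8/c)\int|g|^2\e^{-\varphi}$.

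Let $f_0$ be entire with $|f_0|^2\e^{-\phi}=\e^{-|z-z_0|^2/2}$. Let $\eta$ be a smooth cut-off function supported in $\D(z_0,\delta/E)$, equal to $1$ on $\D(z_0,\delta/2E)$, with $|\nabla\eta|\le CE/\delta$. For $g=f_0\bar\partial\eta$ we obtain $\int|u|^2\e^{-\varphi}\le E^C\e^{v_0}$. Near $z_0$ the function $u$ is holomorphic and $\e^{-\varphi}$ is not integrable, so $u(z_0)=0$. Therefore $f:=\eta f_0-u$ is entire and satisfies
\[
|f(z_0)|^2=\e^{\phi(z_0)}\,,\qquad\int|f|^2\e^{v-\phi}\le E^C\e^{v_0}\,.
\]
It follows that $f\in\mathcal F$ and $\mathsf k_\sigma(z_0)\ge E^{-C}\e^{\phi(z_0)-v_0}$.
\end{proof}

Now we can count. On $\ran\PP_0$ define the form $q_\sigma(\psi):=\e^{E-\sigma}\|\psi\|_A^2-\|\psi\|_F^2$.

\begin{lemma}\label{lem:count}
There is a constant $C_2$ such that for $0\le\sigma\le\ln^2E$,
\begin{equation}\label{plates}
\Big|\iota(q_\sigma)-m^U(E)+\frac{\sigma\mathsf c}{4\pi}\Big|\le C_2\,\mathsf c\ln E\,.
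\end{equation}
\end{lemma}

\begin{proof}
Upper signs refer to bounded $X$ and lower signs to unbounded $X$. Let $Y$ be the compact one of the sets $A$ and $F$. Let $\mathrm T_\sigma$ be the operator on $\mathcal F\subset\mathrm L^2(\mathsf m_\sigma)$ defined by the form $\int_Y|f|^2\dd\mathsf m_\sigma$. Then $q_\sigma$ is the form of $\pm(2\mathrm T_\sigma-1)$. So $\pm\iota(q_\sigma)$ is the number of eigenvalues of $\mathrm T_\sigma$ above $1/2$.

We first compute $\tr\mathrm T_\sigma$ for $\sigma\le1+\ln^2E$. Fix a smooth function $\vartheta$ with $\vartheta=0$ on $(-\infty,1/3]$ and $\vartheta=1$ on $[2/3,\infty)$. Put $\chi:=\vartheta(p)$ if $X$ is bounded and $\chi:=1-\vartheta(p)$ otherwise. Then $\chi\in\mathsf C_0^\infty(\R^2)$, its gradient is supported in $\Sigma$, and $\chi=1_Y$ on $A\cup F$. Ward's equation, which we derive in Appendix \ref{app:ward}, states that
\begin{equation}\label{ward}
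\int\chi\,\mathsf k_\sigma\,\dd\mathsf m_\sigma=\frac1{4\pi}\int\Delta\chi\,\ln\mathsf k_\sigma-\frac1\pi\int\bar\partial\chi\;\mathcal C\,,\qquad\mathcal C(z):=\int\frac{|\mathsf K_\sigma(z,\zeta)|^2}{\mathsf k_\sigma(z)}\,\frac{\dd\mathsf m_\sigma(\zeta)}{z-\zeta}\,.
\end{equation}
The left-hand side is $\tr\mathrm T_\sigma$.

Since $\Delta\chi=\pm\vartheta''(p)|\nabla p|^2$, we have $\int|\Delta\chi|\le C\mathsf c$. By Lemma \ref{lem:kernel} we may replace $\ln\mathsf k_\sigma$ with $\phi-w+\sigma p$, at the cost of $C\mathsf c\ln E$. Lemma \ref{lem:obst}(b) gives $\Delta(\phi-w)=2\cdot1_{\overline U\cup Z}+\omega_E$. Also, $\vartheta(p)-p$ vanishes on both plates, so $\int\nabla\vartheta(p)\cdot\nabla p=\mathsf c$. Therefore
\[
\frac1{4\pi}\int\Delta\chi\,(\phi-w)=\pm m^U(E)\,,\qquad\int\Delta\chi\;p=\mp\mathsf c\,.
\]

The number $\mathcal C(z)$ is the mean of $1/(z-\zeta)$ with respect to a probability measure on $A\cup F$. Hence $|\mathcal C|\le2/d$ on $\Sigma$, by \eqref{barrier}. If $\D(y,\delta)$ lies in a plate, then $u:=\min\{p,1-p\}$ vanishes on this disc. For $r\ge\delta$, the Cauchy--Schwarz inequality along rays from $y$ gives
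\[
\int_{\D(y,3r)}u^2\le Cr^2\ln(3r/\delta)\int_{\D(y,3r)}|\nabla p|^2\,.
\]
Choose a maximal $r$-separated set of such centres $y$. The discs $\D(y,3r)$ cover $\{d\le r\}$ with bounded overlap, and $u\ge1/3$ on $\Sigma$. Thus $|\Sigma\cap\{d\le r\}|\le Cr^2\ln(3r/\delta)\,\mathsf c$. By \eqref{barrier}, $d$ ranges over at most $C\ln E$ dyadic scales on $\Sigma$. Summation over these scales yields $\int_\Sigma d^{-2}\le C\mathsf c\ln^2E$, and so
\[
\int|\bar\partial\chi|\,|\mathcal C|\le C\,\mathsf c^{1/2}\Big(\int_\Sigma d^{-2}\Big)^{1/2}\le C\mathsf c\ln E\,.
\]
Altogether,
\begin{equation}\label{trace}
\Big|\pm\tr\mathrm T_\sigma-m^U(E)+\frac{\sigma\mathsf c}{4\pi}\Big|\le C\mathsf c\ln E\,.
\end{equation}

Both $A$ and $F$ have interior points, so the eigenvalues of $\mathrm T_\sigma$ have the form $\varrho(y_j)$ with $y_j\in\R$. The operator $\mathrm T_{\sigma+1}$ has the same eigenvectors, with eigenvalues $\varrho(y_j\pm1)$. For all real $y$,
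\[
|1_{\{y<0\}}-\varrho(y)|\le\e^{-|y|}\le C|\varrho(y)-\varrho(y\pm1)|\,.
\]
As $\varrho$ is monotone, summation over $j$ gives $|\pm\iota(q_\sigma)-\tr\mathrm T_\sigma|\le C|\tr\mathrm T_\sigma-\tr\mathrm T_{\sigma+1}|$. Now \eqref{trace}, used for $\sigma$ and $\sigma+1$, implies \eqref{plates}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:LLL}]
If $Z=\emptyset$, then $X$ is unbounded, $q_\sigma\ge0$ and $m^U(E)=0$. So \eqref{plates} holds in this case too, with $\mathsf c:=0$. Let $\tau=C_0\ln E$ with a large $C_0$, and let $E$ be so large that $4\le\tau\le\ln^2E$.

First take $A=X^\delta$. Then $q^0_{A,E-\tau}\le q_\tau$. If $C_0\ge4\pi C_2$, we get $\iota(q_\tau)\le m^U(E)\le m^X(E)$ from \eqref{plates} and \eqref{mm}. This is the first claim.

Next take $A=U^\delta$. By Lemma \ref{lem:samp} and $w\ge0$,
\[
q_0(\psi)\le2\e^E\|\psi\|_A^2-E^{-C}\|\psi\|^2\le E^{-C}q^0_{A,E+\tau}(\psi)
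\]
if $C_0\ge C+1$. Hence $\iota(q^0_{A,E+\tau})\ge m^U(E)-C_2\,\mathsf c\ln E$. By \eqref{mod}, the function $w_E^U-w_{E-\tau}^U$ is at least $\tau-1$ on $A$ and at most $1$ on $Z^\delta$. After truncation and rescaling it competes with $p$, and Lemma \ref{lem:obst}(c) gives
\[
\mathsf c\le\frac{2\tau\,(|G_E|-|G_{E-\tau}|)}{(\tau-2)^2}\le\frac{16\pi}\tau\big(m^U(E)-m^U(E-\tau)\big)\,.
\]
For $C_0\ge16\pi C_2$ we conclude with \eqref{mm} that $\iota(q^0_{A,E+\tau})\ge m^U(E-\tau)\ge m^X(E-\tau-1)$. Increasing $C_0$ by one completes the proof.
\end{proof}

\section{From the entanglement spectrum to the entropies}

We now state the main result, prepare two estimates, and then give the proof. From here on, $J=\{0,\dots,\nu\}$ or $J=\{\ell\}$. These are the ground state and the single Landau level considered in \cite{LSS}. Moreover, $\Lambda$ is a \emph{bounded Lipschitz region}, that is, a bounded non-empty open set which near each boundary point is the epigraph of a Lipschitz function. The length of its boundary curve is $|\partial\Lambda|$. Constants may depend on $\Lambda$ and $J$.

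\subsection{Definitions and main result}
The R\'enyi entropy functions on $[0,1]$ are
\[
h_\alpha(t):=\frac1{1-\alpha}\ln\big(t^\alpha+(1-t)^\alpha\big)\,,\qquad0<\alpha\le\infty\,,
\]
with the limiting values at $\alpha=1$ and $\alpha=\infty$. The local entropy is $S_\alpha(\Omega):=\tr h_\alpha(\PP_J(\Omega))$. Let $e_\ell$ be the normalized Hermite functions on $\R$. For $f$ with $f(0)=f(1)=0$, the coefficients $\mathsf M_{\le\nu}(f)$ and $\mathsf M_\ell(f)$ of \cite{LSS} are the two cases of
\[
\mathsf M_J(f):=\int_\R\frac{\dd\xi}{2\pi}\,\tr f\Big(1_{[\xi,\infty)}\sum_{\ell\in J}|e_\ell\rangle\langle e_\ell|\,1_{[\xi,\infty)}\Big)\,.
\]
The new geometric ingredient is the area $\mathsf W(t):=|\Lambda_t\setminus\Lambda_{-t}|$ which the two Hele-Shaw fronts sweep out up to time $t\ge0$. For $\beta>0$ we define
\begin{equation}\label{HR}
\mathsf H_\Lambda(\beta):=\int_0^\infty\frac{\beta\,\mathsf W(t)}{1+\e^{\beta t}}\,\dd t\,,\qquad\mathsf R_\Lambda(\beta):=\int_0^\infty\frac{\beta\big(\mathsf W(t)-2|\partial\Lambda|\sqrt t\,\big)}{1+\e^{\beta t}}\,\dd t\,,
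\end{equation}
and $\mathsf R_\Lambda(\infty):=0$.

\begin{thm}[\textbf{Asymptotics of the local entropies, uniform in the R\'enyi index}]\label{thm:main}
Let $\Lambda$ be a bounded Lipschitz region and $B>0$. Then
\begin{equation}\label{main}
S_\alpha(L\Lambda)=L\sqrt B\,|\partial\Lambda|\,\mathsf M_J(h_\alpha)+\frac{NBL^2}{2\pi}\,\mathsf R_\Lambda(\alpha BL^2)+o(L)
\end{equation}
as $L\to\infty$, uniformly in $\alpha\in(0,\infty]$. Here $\mathsf R_\Lambda(\beta)=o(\beta^{-1/2})$ as $\beta\to\infty$. Furthermore, for all $0<\alpha\le1/2$ and $L\sqrt B\ge1$,
\begin{equation}\label{small}
\Big|S_\alpha(L\Lambda)-\frac{NBL^2}{2\pi}\,\mathsf H_\Lambda(\alpha BL^2)\Big|\le C\Big(L\sqrt{\alpha B}\,\ln\frac1\alpha+\ln\big(2L\sqrt B\big)\Big)\,.
\end{equation}
\end{thm}

\begin{remarks}
\begin{enumerate}
\item[(i)] For fixed $\alpha$ the second term in \eqref{main} is $o(L)$, and we are back at \cite[Theorems 8 and 10]{LSS}. Those theorems are an input to the proof, and we do not improve their remainder at fixed $\alpha$. Our estimates are not uniform in $J$.
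\item[(ii)] For $\alpha=\beta/(BL^2)$ with fixed $\beta$, \eqref{small} is a volume law with an error $\mathcal O(\ln L)$. Its coefficient depends on the filled levels only through their number $N$.
\end{enumerate}
\end{remarks}

\subsection{Two preparations}
The first one is the result of \cite{LSS} for a fixed test function.

\begin{prop}[{\cite[Theorems 1, 2, 8 and 10]{LSS}}]\label{prop:LSS}
Let $f=h_\alpha$ with $0<\alpha<\infty$, or let $f$ be continuous on $[0,1]$ with $f(0)=f(1)=0$ and with finite one-sided derivatives at $0$ and $1$. Then, as $L\to\infty$,
\begin{equation}\label{area}
\tr f(\PP_J(L\Lambda))=L\sqrt B\,|\partial\Lambda|\,\mathsf M_J(f)+o(L)\,.
\end{equation}
\end{prop}

This covers $h_\infty$ as well. In \cite{LSS} it is stated for $\mathsf C^3$-regions, so we explain why Lipschitz regularity is enough. Smoothness enters there only in Lemmas 5 and 6, through the area $|L\Lambda\setminus\bigcap_i(L\Lambda+v_i)|$ for finitely many vectors $v_i$. This area is integrated against a function of the $v_i$ with Gaussian decay. For a Lipschitz region it is at most $L|\partial\Lambda|\sum_i|v_i|$. After division by $L$ it converges to $\int_{\partial\Lambda}\max\{0,\max_i v_i\cdot n_x\}$, where $n_x$ is the inward normal. This follows from Rademacher's theorem and dominated convergence in graph coordinates; see also \cite{KR}. So the two lemmas hold with remainder $o(L)$. The rest of the proof uses only this and \cite[Theorem 13]{LSS}, which is stated for Lipschitz regions.

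The second preparation concerns the counting function for $\Omega=L\Lambda$. We write $\asymp$ for two-sided bounds up to constants.

\begin{lemma}\label{lem:W}
For $t>0$ we have
\begin{equation}\label{size}
|\Lambda_t\setminus\Lambda|\asymp\frac t{\ln(1+\sqrt t)}\,,\qquad|\Lambda\setminus\Lambda_{-t}|\asymp\min\{\sqrt t,1\}\,.
\end{equation}
For $E>0$ and $L\ge1$ we have
\begin{equation}\label{weyl}
\Big|n(E)-n(-E)-\frac{NL^2}{2\pi}\,\mathsf W(E/L^2)\Big|\le C\Big(L\,\frac{\ln(2+E)}{\sqrt E}+\ln(2L)\Big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $t\le1$. The two layers in \eqref{size} lie within distance $\sqrt{2t}$ of $\partial\Lambda$, by Lemma \ref{lem:obst}(b). They contain all points on the respective side within distance $c\sqrt t$, by Lemma \ref{lem:obst}(d) applied at time $1$ to $t^{-1/2}\Lambda$ and its exterior. This gives \eqref{size} for $t\le1$. For large $t$ we compare with an inscribed and a circumscribed disc and use \eqref{disc}. For the remaining $t$ we use monotonicity.

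The function $\mathsf W_L(E):=L^2\mathsf W(E/L^2)$ is concave and non-decreasing, and it vanishes at $0$. With $\tau=\tau(E)$ from Theorem \ref{thm:spec}, both $\mathsf W_L(E+\tau)$ and $\mathsf W_L((E-\tau)_+)$ therefore differ from $\mathsf W_L(E)$ by at most $\tau\mathsf W_L(E)/E$. By \eqref{count} and \eqref{size}, the left-hand side of \eqref{weyl} is thus at most
\[
C\,\frac{\ln(2+E)}{\ln(1+\sqrt E/L)}\,.
\]
This is bounded by $CL\ln(2+E)/\sqrt E$ if $E\le L^2$, and by $C\ln(2L)$ otherwise.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $B=1$ and $\alpha\le1/2$. The function $y\mapsto h_\alpha(\varrho(y))$ is even, vanishes at infinity, and has the derivative $-\frac\alpha{1-\alpha}(\varrho(\alpha y)-\varrho(y))$. Hence
\[
S_\alpha(L\Lambda)=\frac\alpha{1-\alpha}\int_0^\infty\big(\varrho(\alpha E)-\varrho(E)\big)\big(n(E)-n(-E)\big)\,\dd E\,.
\]
We replace $n(E)-n(-E)$ with $N\mathsf W_L(E)/2\pi$. By \eqref{weyl}, the error is bounded by the right-hand side of \eqref{small}. Next we use $\mathsf W_L(E)\le C(L\sqrt E+E)$. It shows that dropping $\varrho(E)$ costs at most $C\alpha L$, and that dropping the factor $1/(1-\alpha)$ costs at most $C(L\sqrt\alpha+1)$. What remains is $NL^2\mathsf H_\Lambda(\alpha L^2)/2\pi$. This proves \eqref{small}.

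Put $c_1:=2\int_0^\infty\sqrt y\,\varrho(y)\,\dd y$, so that $\mathsf R_\Lambda(\beta)=\mathsf H_\Lambda(\beta)-c_1|\partial\Lambda|\beta^{-1/2}$. We divide \eqref{small} by $L$ and let $L\to\infty$ at fixed $\alpha$. Proposition \ref{prop:LSS} gives
\begin{equation}\label{lim}
\limsup_{\beta\to\infty}\Big||\partial\Lambda|\,\mathsf M_J(h_\alpha)-\frac{N\sqrt\beta\,\mathsf H_\Lambda(\beta)}{2\pi\sqrt\alpha}\Big|\le C\sqrt\alpha\,\ln\frac1\alpha\,.
\end{equation}
For a disc, \eqref{disc} shows that $\mathsf W(t)\sim2|\partial\Lambda|\sqrt t$ as $t\downarrow0$, so that $\sqrt\beta\,\mathsf H_\Lambda(\beta)\to c_1|\partial\Lambda|$. Therefore
\begin{equation}\label{Msmall}
\Big|\mathsf M_J(h_\alpha)-\frac{Nc_1}{2\pi\sqrt\alpha}\Big|\le C\sqrt\alpha\,\ln\frac1\alpha\,,\qquad0<\alpha\le\tfrac12\,.
\end{equation}
Inserting this into \eqref{lim} for a general $\Lambda$, we find $\limsup_{\beta\to\infty}\sqrt\beta\,|\mathsf R_\Lambda(\beta)|\le C\alpha\ln(1/\alpha)$. Since $\alpha$ is arbitrary, $\mathsf R_\Lambda(\beta)=o(\beta^{-1/2})$.

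Now fix a small $\alpha_0>0$. For $\alpha\le\alpha_0$, by \eqref{small} and \eqref{Msmall}, the remainder in \eqref{main} is at most $C(L\sqrt{\alpha_0}\ln(1/\alpha_0)+\ln(2L))$. For $\alpha\ge\alpha_0$ the term $L^2\mathsf R_\Lambda(\alpha L^2)$ is uniformly $o(L)$. The functions $\alpha\mapsto S_\alpha(L\Lambda)/L$ are non-increasing. On the compact interval $[\alpha_0,\infty]$ they converge pointwise to $|\partial\Lambda|\mathsf M_J(h_\alpha)$, which is continuous by dominated convergence. So they converge uniformly there. Letting first $L\to\infty$ and then $\alpha_0\downarrow0$ proves \eqref{main}.\qed

\section{On the range of validity of the area law}\label{sec:range}

For smooth curves the new term can be evaluated further. Let $\kappa$ be the curvature of $\partial\Lambda$, counted positive for a disc.

\begin{lemma}\label{lem:curv}
If $\partial\Lambda$ is of class $\mathsf C^3$, then as $\beta\to\infty$,
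\[
\mathsf R_\Lambda(\beta)=-c_2\,\beta^{-3/2}\int_{\partial\Lambda}\kappa^2+\mathcal O(\beta^{-5/2})\,,\qquad c_2:=\frac19\int_0^\infty y^{3/2}\varrho(y)\,\dd y\,.
\]
\end{lemma}

\begin{proof}
Let $U=\Lambda$ or $U=\Lambda^*$, and put $\mathcal E(v):=\int_{\R^2\setminus\overline U}(|\nabla v|^2+4v)$. Suppose that $v\ge0$ is continuous, locally in $\mathrm H^1$, equal to $s$ on $U$, and zero outside some $U^r$. Convexity and Lemma \ref{lem:obst}(b) give
\[
\mathcal E(v)\ge\mathcal E(w_t)+4(s-t)|G_t|\,.
\]
Taking $s=t$, we see that $w_t$ is a minimizer. Taking $v=w_s$ and $v=0$, we get $\mathcal E(w_t)=4\int_0^t|G_s|\,\dd s$.

For small $t$ we use arc length and the distance $y\in[0,y_0]$ from $\partial\Lambda$ as coordinates, with a fixed small $y_0$. The area element is $1+ky$, where $k=\kappa$ for $U=\Lambda$ and $k=-\kappa$ for $U=\Lambda^*$. For constant $k$ consider $\int_0^{y_0}(v'^2+4v)(1+ky)\,\dd y$ on functions $v\ge0$ with $v(0)=t$. By the same argument, its minimizer is the solution of
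\[
((1+ky)v')'=2(1+ky)\ \text{ on }(0,b)\,,\qquad v(b)=v'(b)=0\,,
\]
extended by zero, where $b$ is fixed by $v(0)=t$. The minimum is $4\int_0^tg(s,k)\,\dd s$ with $g:=b+kb^2/2$. As in \eqref{disc}, the number $x=2kg$ solves $(1+x)\ln(1+x)-x=2k^2t$. Inverting the power series gives
\[
g(t,k)=t^{1/2}+\tfrac13kt-\tfrac1{18}k^2t^{3/2}+\tfrac4{135}k^3t^2+\mathcal O(t^{5/2})\,.
\]

Dropping the tangential derivative shows that $\mathcal E(w_t)$ is at least the integral of these minima along $\partial\Lambda$. For an upper bound we use the one-dimensional minimizers as a trial function. They have the form $tV(y/\sqrt t,k\sqrt t)$ with a Lipschitz function $V$, and $k$ is $\mathsf C^1$ along the curve. So the tangential derivative is $\mathcal O(t^{3/2})$ in a layer of width $\mathcal O(t^{1/2})$, and it contributes $\mathcal O(t^{7/2})$. When the two choices of $U$ are added, the odd powers of $\kappa$ cancel:
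\[
\int_0^t\big(\mathsf W(s)-2|\partial\Lambda|\sqrt s\,\big)\,\dd s=-\frac2{45}\,t^{5/2}\int_{\partial\Lambda}\kappa^2+\mathcal O(t^{7/2})\,.
\]
By \eqref{size} this holds for all $t>0$. An integration by parts in \eqref{HR} finishes the proof.
\end{proof}

\begin{cor}[\textbf{The admissible R\'enyi indices}]
Let $\alpha_L>0$ depend on $L$, and let $L\to\infty$.
\begin{enumerate}
\item[(i)] The quotient of $S_\alpha(L\Lambda)$ and $L\sqrt B|\partial\Lambda|\mathsf M_J(h_\alpha)$ tends to $1$ uniformly in $\alpha\ge\alpha_L$ if and only if $L^2\alpha_L\to\infty$.
\item[(ii)] If $\partial\Lambda$ is of class $\mathsf C^3$, then their difference is $o(L)$ uniformly in $\alpha\ge\alpha_L$ if and only if $L^{4/3}\alpha_L\to\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) By \eqref{Msmall} and $\mathsf M_J(h_\alpha)\ge\mathsf M_J(h_\infty)>0$, we have $\mathsf M_J(h_\alpha)\asymp1+\alpha^{-1/2}$. Sufficiency thus follows from Theorem \ref{thm:main}. The function $\mathsf R_\Lambda$ is real-analytic on $(0,\infty)$, and by \eqref{size} it is positive for small arguments. So there are arbitrarily large $\beta$ with $\mathsf R_\Lambda(\beta)\ne0$. For such $\beta$ and $\alpha=\beta/L^2$, both explicit terms in \eqref{main} have the exact order $L^2$. This proves necessity.

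(ii) By Lemma \ref{lem:curv}, the second term in \eqref{main} has the exact order $L\,(\alpha L^{4/3})^{-3/2}$ when $\alpha L^2$ is large.
\end{proof}

Theorem \ref{thm:spec} also determines how slowly a test function in \eqref{area} may vanish at the endpoints. The condition is much weaker than any power law, and it differs at the two ends. For related results at $B=0$ see Kulikov and Dam Larsen \cite{KL}.

\begin{cor}[\textbf{The admissible test functions}]
Let $f:[0,1]\to\R$ be continuous, monotone near $0$ and near $1$, and let $f(0)=f(1)=0$. Then $\tr|f|(\PP_J(L\Lambda))=\mathcal O(L)$ as $L\to\infty$ if and only if
\begin{equation}\label{cond}
\int_2^\infty\Big(\frac{|f(\e^{-s})|}{\ln s}+\frac{|f(1-\e^{-s})|}{\sqrt s}\Big)\,\dd s<\infty\,.
\end{equation}
In this case \eqref{area} holds.
\end{cor}

\begin{proof}
Let $n_+(s)$ and $n_-(s)$ be the numbers of $\lambda_j$ in $(\e^{-s},\frac12]$ and in $(\frac12,1-\e^{-s})$, respectively. By \eqref{count} and \eqref{size}, there is an $s_0$ such that for $s\ge s_0$ and $L\ge1$,
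\[
c\,\frac s{\ln s}\le n_+(s)\le CL\,\frac s{\ln s}\,,\qquad n_-(s)\le CL\sqrt s\,,\qquad n_-(s)\ge cL\sqrt s\ \text{ if }s\le L^2\,.
\]
If $s_0$ is large, then $\varsigma_+:=-\dd|f(\e^{-s})|$ and $\varsigma_-:=-\dd|f(1-\e^{-s})|$ are positive measures on $[s_0,\infty)$. By Fubini's theorem, \eqref{cond} is equivalent to $\int(s/\ln s)\,\dd\varsigma_++\int\sqrt s\,\dd\varsigma_-<\infty$. For $s_1\ge s_0$, the eigenvalues within distance $\e^{-s_1}$ of $0$ or $1$ contribute
\[
\sum_\pm\int_{s_1}^\infty\big(n_\pm(s)-n_\pm(s_1)\big)\,\dd\varsigma_\pm(s)
\]
to the trace of $|f|$. The lower bounds on $n_\pm$ now give the necessity of \eqref{cond}.

If \eqref{cond} holds, then this contribution, divided by $L$, tends to $0$ as $s_1\to\infty$, uniformly in $L\ge1$. Proposition \ref{prop:LSS} applies to $f$ and $|f|$ after a continuous cut-off near the endpoints. Removing the cut-off, we get $\mathsf M_J(|f|)<\infty$ by monotone convergence, and then \eqref{area} by dominated convergence.
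\end{proof}

\appendix

\section{The obstacle problem}\label{app:obst}

We prove Lemma \ref{lem:obst}. The function $\phi-t1_U$ is upper semicontinuous, so the supremum of its subharmonic minorants is again such a minorant. Thus $w_t$ belongs to the family in \eqref{obst}. So does the constant $t$, whence $0\le w_t\le t$. Monotonicity in $t$ and $U$ is clear. Convex combinations of competitors are competitors, so $w_t(x)$ is convex in $t$. If $w_t\ge t-\eta$ on $U^r$ and $|h|\le r$, then $w_t(\cdot+h)+\eta$ is a competitor. This proves (a), except for continuity.

For (d) let $v:=t-w_t$ and $M(r):=\sup_{X^r}v$. The function $v+\phi$ is subharmonic, and $v=0$ on $U$. If $6\delta/\theta\le r\le1$ and $y\in X^r$, then $U\cap\D(y,2r)$ contains a disc of radius $\theta r/2$. The mean-value inequality on $\D(y,2r)$ gives
\[
M(r)\le(1-\theta^2/16)\,M(3r)+r^2\,.
\]
Since $M\le t$, iteration yields (d) with $3^{-\gamma}=1-\theta^2/16$. The other values of $r\ge\delta$ are covered by monotonicity and a larger constant. The special case $X=U$, $\delta=0$, combined with the last statement of (a), gives continuity.

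For (b), harmonic replacement in small discs shows that $\phi-w_t$ is harmonic in $G_t$. Outside $\overline U$ the function $w_t\ge0$ is then subharmonic, so $0\le\Delta w_t\le2$ there. Hence $w_t$ is locally in $\mathrm H^2$ there, and $\Delta w_t=0$ almost everywhere on $\{w_t=0\}$. Suppose that $x\in G_t$ and that $\D(x,r)$ does not meet $U$, where $r>\sqrt{2t}$. Then $y\mapsto w_t(y)-|y-x|^2/2$ is harmonic in $G_t\cap\D(x,r)$, positive at $x$, and non-positive on the boundary of this set. This is impossible, so $G_t\subseteq U^{\sqrt{2t}}$. In particular, $w_t$ is constant outside a compact set. Hence $\Delta w_t$ has total mass zero, which completes (b).

For (c), note that $|G_t|\to0$ as $t\downarrow0$ by (b). Bounded subharmonic functions are locally in $\mathrm H^1$, so Green's identities apply to the continuous functions $w_t$. For $s<t$, the identity $\int w_s\,\Delta w_t=\int w_t\,\Delta w_s$ reads
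\[
s\,|G_t|=\int_{G_s}(t-w_t+w_s)\,.
\]
The right-hand side is concave in $t$, and $s>0$ is arbitrary. Finally,
\[
\int|\nabla(w_t-w_s)|^2=2(t-s)\big(|G_t|-|G_s|\big)-2\int_{G_t\setminus G_s}w_t\,.
\]
This proves (c).\qed

\section{Ward's equation}\label{app:ward}

We derive \eqref{ward}, compare \cite{AKM}, and omit the index $\sigma$. The space $\mathcal F$ contains the constants. For fixed $z$ it therefore contains
\[
f(\zeta):=\frac{\mathsf K(\zeta,z)/\mathsf k(z)-1}{\zeta-z}\,,
\]
and $f(z)=\partial\ln\mathsf k(z)$. The reproducing formula $f(z)=\int\mathsf K(z,\zeta)f(\zeta)\,\dd\mathsf m(\zeta)$ becomes
\[
\partial\ln\mathsf k(z)+\mathcal C(z)=\int\frac{\mathsf K(z,\zeta)}{z-\zeta}\,\dd\mathsf m(\zeta)\,.
\]
We multiply by $\bar\partial\chi(z)$ and integrate over $z$. Fubini's theorem applies, because $\mathsf m$ is finite with a bounded density, $\mathsf K$ is locally bounded, and $\int|\mathsf K(z,\zeta)|^2\dd\mathsf m(\zeta)=\mathsf k(z)$. Since $\mathsf K(z,\zeta)$ is holomorphic in $z$, the Cauchy--Pompeiu formula turns the right-hand side into $-\pi\int\chi\,\mathsf k\,\dd\mathsf m$. On the left we use $\int\bar\partial\chi\,\partial\ln\mathsf k=-\frac14\int\Delta\chi\,\ln\mathsf k$. This gives \eqref{ward}.\qed

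\begin{thebibliography}{99}

\bibitem{ABWZ} O.~Agam, E.~Bettelheim, P.~Wiegmann, A.~Zabrodin, \emph{Viscous fingering and the shape of an electronic droplet in the quantum Hall regime}, Phys. Rev. Lett. \textbf{88} (2002), 236801.

\bibitem{AKM} Y.~Ameur, N.-G.~Kang, N.~Makarov, \emph{Rescaling Ward identities in the random normal matrix model}, Constr. Approx. \textbf{50} (2019), 63--127.

\bibitem{BB} R.~Berman, S.~Boucksom, \emph{Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. \textbf{181} (2010), 337--394.

\bibitem{CE} L.~Charles, B.~Estienne, \emph{Entanglement entropy and Berezin--Toeplitz operators}, Commun. Math. Phys. \textbf{376} (2020), 521--554.

\bibitem{Dau} I.~Daubechies, \emph{Time-frequency localization operators: a geometric phase space approach}, IEEE Trans. Inform. Theory \textbf{34} (1988), 605--612.

\bibitem{Dem} J.-P.~Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

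\bibitem{EJ} C.~M.~Elliott, V.~Janovsk\'y, \emph{A variational inequality approach to Hele-Shaw flow with a moving boundary}, Proc. Roy. Soc. Edinburgh A \textbf{88} (1981), 93--107.

\bibitem{FP} N.~Filonov, A.~Pushnitski, \emph{Spectral asymptotics of Pauli operators and orthogonal polynomials in complex domains}, Commun. Math. Phys. \textbf{264} (2006), 759--772.

\bibitem{Fin} S.~Finski, \emph{Small eigenvalues of Toeplitz operators, Lebesgue envelopes and Mabuchi geometry}, preprint (2025).

\bibitem{HM} H.~Hedenmalm, N.~Makarov, \emph{Coulomb gas ensembles and Laplacian growth}, Proc. London Math. Soc. \textbf{106} (2013), 859--907.

\bibitem{Hor} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{KR} M.~Kiderlen, J.~Rataj, \emph{Dilation volumes of sets of finite perimeter}, Adv. Appl. Probab. \textbf{50} (2018), 1095--1118.

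\bibitem{Kul} A.~Kulikov, \emph{Sharp estimates for eigenvalues of localization operators before the plunge region}, preprint (2026).

\bibitem{KL} A.~Kulikov, M.~Dam Larsen, \emph{Sharp estimates for eigenvalues of localization operators with applications to area laws}, arXiv:2603.23832.

\bibitem{LSS} H.~Leschke, A.~V.~Sobolev, W.~Spitzer, \emph{Asymptotic growth of the local ground-state entropy of the ideal Fermi gas in a constant magnetic field}, Commun. Math. Phys. \textbf{381} (2021), 673--705; arXiv:2007.06316.

\bibitem{LH} H.~Li, F.~D.~M.~Haldane, \emph{Entanglement spectrum as a generalization of entanglement entropy}, Phys. Rev. Lett. \textbf{101} (2008), 010504.

\bibitem{MR} F.~Marceca, J.~L.~Romero, \emph{Spectral deviation of concentration operators for the short-time Fourier transform}, Studia Math. \textbf{270} (2023), 145--173.

\bibitem{Old} J.~P.~Oldfield, \emph{Two-term Szeg\H{o} theorem for generalised anti-Wick operators}, J. Spectr. Theory \textbf{5} (2015), 751--781.

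\bibitem{Pf} P.~Pfeiffer, \emph{On the stability of the area law for the entanglement entropy of the Landau Hamiltonian}, arXiv:2102.07287.

\bibitem{PS1} P.~Pfeiffer, W.~Spitzer, \emph{Logarithmically enhanced area-laws for fermions in vanishing magnetic fields in dimension two}, arXiv:2307.01699.

\bibitem{PS2} P.~Pfeiffer, W.~Spitzer, \emph{Entanglement entropy of ground states of the Landau Hamiltonian on the half-plane}, arXiv:2607.09467.

\bibitem{RW} G.~D.~Raikov, S.~Warzel, \emph{Quasi-classical versus non-classical spectral asymptotics for magnetic Schr\"odinger operators with decreasing electric potentials}, Rev. Math. Phys. \textbf{14} (2002), 1051--1072.

\bibitem{RS} I.~D.~Rodr\'iguez, G.~Sierra, \emph{Entanglement entropy of integer quantum Hall states}, Phys. Rev. B \textbf{80} (2009), 153303.

\end{thebibliography}

\end{document}
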